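# Band structure and number of possible optimal solutions for the Euclidean k-factor in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum-weight $k$-regular spanning subgraph, or $k$-factor, of points on a line, with edge weight $|x-y|^p$ and $p>1$. For $k=2$ the optimum is known to consist of short "shoelace" loops, which leaves at most of order $\mathfrak p^N$ candidates, $\mathfrak p$ being the plastic constant. We prove a structure theorem for every $k$. In an optimal $k$-factor the ranks of two adjacent points differ by at most $k-1$ on the complete bipartite graph, and by at most $k$ on the complete graph. The number of edges spanning any interval obeys a corresponding bound, and all these bounds are attained. The number of possible solutions is $\lambda_k^{N+o(N)}$. We show that $\lambda_2$ is exactly $\mathfrak p$, that $\lambda_3=1.479\ldots$ in the bipartite case, and that $\lambda_k$ diverges with $k$ on both graphs.

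## 1. Introduction

A random optimization problem can be viewed as a disordered system whose ground state is the optimal solution. When the weights are Euclidean distances they are correlated, and exact results are mostly confined to one dimension. There, for convex costs, the optimal matching and the optimal travelling salesman tour depend only on the order of the points.

Caracciolo, Di Gioacchino and Malatesta [1] found that the 2-factor behaves differently. Its optimum is made of shoelace loops, with 2 or 3 points of each colour on the complete bipartite graph and with 3, 4 or 5 points on the complete graph. This leaves exponentially many candidates, and they observed numerically that all of them occur for small $N$. The average cost was studied further in [2].

Related results exist in combinatorial matrix theory. Brualdi and Hwang [3] determined the minimal elements of the Bruhat order on $(0,1)$-matrices with all line sums $k$, for $k=2$ and $k=3$. Their examples suggest that such a list would be very hard to obtain for $k\ge4$. Fernandes and Furtado [4] studied the minimal regular graphs for $k\le3$. The continuum counterpart is the capacity-constrained transport of Korman and McCann [5]. We know of no sharp bound on the shape of the optimum that holds for all $k$.

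Here we treat arbitrary $k$, on both graphs, and obtain three results.

1. No optimal $k$-factor is more spread out than a single clique (Propositions 4.1 and 4.3). The proof is a discrete maximum principle. Its case $k=2$ yields the shoelace theorem of [1].
2. The upper bounds of [1] on the number of solutions are equalities for every $N$ and $p>1$. We also obtain the exact number for bipartite 3-factors (Propositions 4.2 and 4.4).
3. A growth constant $\lambda_k$ exists for every $k$. It is subexponential in $k$, but tends to infinity (Proposition 4.5).

Section 2 defines the model and Sect. 3 collects three elementary tools. Section 4 contains the main results, Sect. 5 concerns the cost, and Sect. 6 lists what remains open. Two counting arguments are placed in the appendices.

## 2. The model

Fix $p>1$. On $\mathcal K_{N,N}$ an instance consists of red points $r_1<\dots<r_N$ and blue points $b_1<\dots<b_N$ in $[0,1]$, with weights $w_{ij}=|r_i-b_j|^p$. On $\mathcal K_N$ it consists of points $x_1<\dots<x_N$, with $w_{ij}=|x_i-x_j|^p$.

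A $k$-factor $\nu$ is a simple $k$-regular spanning subgraph, and its cost $E[\nu]$ is the sum of its weights. We write $\nu^*$ for an optimal one. We only consider sizes for which $k$-factors exist: $N\ge k$ on $\mathcal K_{N,N}$, and $N>k$ with $kN$ even on $\mathcal K_N$. A bar denotes the average over independent uniform points.

A $k$-factor, labelled by the ranks of the points, is *possible* if it is the unique optimum of some instance. Let $\Omega^{\rm B}_{N,k}$ and $\Omega^{\rm C}_{N,k}$ count the possible $k$-factors in the bipartite and complete cases.

These are exactly the factors that are optimal with positive probability, because being the unique optimum is an open condition and ties have probability zero. Indeed, the difference of two costs is analytic where the order of all points is fixed. Its mixed derivative in the endpoints of an edge belonging to only one of the two factors does not vanish.

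## 3. The Euclidean k-factor problem

We encode a $k$-factor by an $N\times N$ $(0,1)$-matrix $A$ with all line sums equal to $K$:

- on $\mathcal K_{N,N}$, $A$ is the red–blue adjacency matrix and $K=k$;
- on $\mathcal K_N$, $A$ is the adjacency matrix **plus the identity** and $K=k+1$.

Let $S_i$ be the set of positions of the ones in row $i$, and put

$$\phi(s,c)=\sum_{j>c}A_{sj},\qquad \psi(s,c)=\sum_{i\le s}A_{ic},\qquad H(s,c)=\sum_{i\le s,\ j>c}A_{ij}.$$

Strict convexity gives the Monge inequality

$$w_{ij}+w_{i'j'}<w_{ij'}+w_{i'j}\qquad(i<i',\ j<j').\tag{1}$$

**Lemma 1.** *In an optimal $k$-factor, for $i<i'$, every element of $S_i\setminus S_{i'}$ is smaller than every element of $S_{i'}\setminus S_i$. On $\mathcal K_N$ the columns $i,i'$ are to be discarded in this statement. In both cases*

$$\phi(s,c)\le\phi(s+1,c),\qquad \psi(s,c)\ge\psi(s,c+1).\tag{2}$$

*Proof.* Otherwise there are $j<j'$ such that $ij'$ and $i'j$ are edges, while $ij$ and $i'j'$ are not. Exchanging the two pairs preserves the degrees and lowers the cost by (1).

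Since $|S_s|=|S_{s+1}|$, the first inequality in (2) follows in the bipartite case. On $\mathcal K_N$, the discarded part of rows $s,s+1$ is $\left(\begin{smallmatrix}1&a\\a&1\end{smallmatrix}\right)$ with $a\in\{0,1\}$. It has equal row sums and satisfies the inequality by itself, so the conclusion is the same. The second inequality is the first one applied to the transpose. ∎

**Lemma 2.** *The direct sum of two possible $k$-factors is possible.*

*Proof.* Shrink the two instances by a factor $\varepsilon$ and place them at the two ends of $[0,1]$. A factor with no edge between the clusters costs $O(\varepsilon^p)$. Any other costs at least $(1-2\varepsilon)^p$. ∎

We shall use strict complementary slackness [6], together with the integrality of the transportation polytope, in the following form:

> (S) A $(0,1)$-matrix $M$ is the unique minimizer of $\sum M_{ij}w_{ij}$ among $(0,1)$-matrices with its line sums if and only if, for some reals $u_i,v_j$, the number $w_{ij}+u_i+v_j$ is negative on the ones of $M$ and positive on its zeros.

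Call a rectangular $(0,1)$-matrix *linear* if there are strictly increasing real sequences $r_i,b_j$ and reals $u_i,v_j$ such that $r_ib_j-u_i-v_j$ is positive on its ones and negative on its zeros. By (S), the possible bipartite factors for $p=2$ are exactly the linear regular matrices.

**Lemma 3.** *Let $M$ be a linear $l$-regular matrix of order $n$, and let $p>1$. Then $M$ is a possible $l$-factor of $\mathcal K_{n,n}$. Moreover, two cliques on the first and last $n$ points, joined according to $M$, form a possible $(n-1+l)$-factor of $\mathcal K_{2n}$.*

*Proof.* Place the points at $\varepsilon r_i$ and $1+\varepsilon b_j$, and rescale into $[0,1]$. Up to a common factor, and to terms depending on $i$ or $j$ alone, the weights between the two clusters are $-p(p-1)\varepsilon^2r_ib_j+O(\varepsilon^3)$. This proves the first claim.

On $\mathcal K_{2n}$ each point needs at least $l$ neighbours in the opposite cluster. For small $\varepsilon$ the optimum has no more such edges than necessary. It therefore contains both cliques, and the first claim determines the other edges. ∎

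## 4. Properties of the solution in one dimension

Define

$$\beta(n)=\begin{cases}0&n\le0,\\ \lfloor n^2/4\rfloor&0\le n\le 2K,\\ K(n-K)&n\ge2K.\end{cases}$$

The increment $\delta(n)=\beta(n)-\beta(n-1)$ is $\lfloor n/2\rfloor$ truncated to $[0,K]$. Hence both $\delta(n+1)$ and $\delta(n+2)$ are at most $\delta(n)+1$.

**Lemma 4 (maximum principle).** *If a $(0,1)$-matrix with line sums $K$ satisfies (2), then*

$$H(s,c)\le\beta(K+s-c)\qquad(0\le s,c\le N).\tag{3}$$

*In particular $A_{ij}=0$ whenever $|i-j|\ge K$.*

*Proof.* Suppose that $H(s,c)-\beta(K+s-c)$ has a positive maximum. Among the maximizers take those with the smallest $n=K+s-c$, and among these the one with the largest $s$.

On the boundary of the square, $H(s,c)=K\max(s-c,0)\le\beta(n)$. Thus $1\le s,c\le N-1$. Put $a=\delta(n)$.

The point $(s-1,c)$ has smaller $n$, so it is not a maximizer. With (2) this gives

$$\phi(s+1,c)\ge\phi(s,c)=H(s,c)-H(s-1,c)\ge a+1.$$

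The point $(s+1,c+1)$ has the same $n$ and larger $s$, so it is not a maximizer either:

$$0>H(s+1,c+1)-H(s,c)=\phi(s+1,c)-\psi(s+1,c+1).$$

Using (2) again, $\psi(s+1,c)\ge\psi(s+1,c+1)\ge a+2$. Therefore

$$H(s+1,c-1)-H(s,c)=\phi(s+1,c)+\psi(s+1,c)\ge2a+3.$$

But $\beta(n+2)-\beta(n)\le2a+2$. So $(s+1,c-1)$ exceeds the maximum, a contradiction.

If $A_{ij}=1$ then $H(i,j-1)\ge1$. Since $\beta(n)=0$ for $n\le1$, this forces $j-i\le K-1$. Condition (2) is invariant under transposition, which gives $i-j\le K-1$. ∎

### 4.1 Bipartite Case

From Lemmas 1 and 4 we obtain

**Proposition 4.1.** *In every optimal $k$-factor of $\mathcal K_{N,N}$, an edge $(r_i,b_j)$ has $|i-j|\le k-1$. For every $s$ and $0\le t\le k$, at most $\lfloor(k-t)^2/4\rfloor$ edges join $\{r_1,\dots,r_s\}$ to $\{b_{s+t+1},\dots,b_N\}$, and likewise with the colours exchanged. These bounds are attained for every $k$ and $t$.*

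Equality holds in $\mathcal K_{k,k}$ at $s=\lfloor(k-t)/2\rfloor$. By Lemma 2 this block also occurs in possible solutions of every size $N\ge2k$.

The proof uses only the absence of the submatrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The bounds therefore hold for every cost obeying (1). They also hold for all the Bruhat-minimal matrices of [3], for every $k$.

Let $\mathrm{Pad}(N-2)$ be, as in [1], the number of ways to write $N$ as an ordered sum of 2's and 3's.

**Proposition 4.2.** *For every $p>1$ we have $\Omega^{\rm B}_{N,2}=\mathrm{Pad}(N-2)$, and*

$$1+\sum_{N\ge3}\Omega^{\rm B}_{N,3}\,z^N=\frac{1-z}{1-z-z^3-z^5+2z^6-z^7}.\tag{4}$$

*Proof.* For $k=2$ the matrix is tridiagonal, and equality of the line sums gives $A_{s,s+1}=A_{s+1,s}$. It thus splits into blocks of order at least 2, with full off-diagonals and with diagonal ones only at the two ends. These are the shoelaces.

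A block of order at least 4 has second and third rows $\{1,3\}$ and $\{2,4\}$, contrary to Lemma 1. The blocks of order 2 and 3 are the only candidates of their size, so they are possible. By Lemma 2 so are all their direct sums.

The case $k=3$ is proved in Appendix A. ∎

### 4.2 Complete Case

The same two lemmas, now with $K=k+1$, give

**Proposition 4.3.** *In every optimal $k$-factor of $\mathcal K_N$, an edge $(x_i,x_j)$ has $|i-j|\le k$. For every $s$ and $0\le t\le k$, at most $\lfloor(k+1-t)^2/4\rfloor$ edges join $\{x_1,\dots,x_s\}$ to $\{x_{s+t+1},\dots,x_N\}$. The clique $\mathcal K_{k+1}$ attains all these bounds.*

**Proposition 4.4.** *For every $p>1$, $\Omega^{\rm C}_{N,2}$ equals the number of ways to write $N$ as an ordered sum of 3's, 4's and 5's.*

*Proof.* At most two edges cross any gap, and a loop crosses each gap in its span at least twice. So every loop occupies consecutive points. Its edges have rank length at most 2, which forces the shoelace $12,13,24,35,\dots$

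With six or more points, replacing the edges $24,35$ by the absent edges $23,45$ lowers the cost. The shoelaces on 3, 4 and 5 points are the only candidates of their size, and Lemma 2 completes the proof. ∎

### 4.3 The number of possible solutions

**Proposition 4.5.** *On either graph, for every $p>1$ and $k\ge2$, the limit $\lambda_k=\lim_N\Omega_{N,k}^{1/N}$ exists, and*

$$1<\lambda_k\le(e^2K)^{\sqrt K}.$$

*There is an absolute constant $\gamma>0$ such that, for all large $k$ and all $p>1$,*

$$\lambda_k\ge(\log k)^\gamma .\tag{5}$$

*In the bipartite case with $p$ an even integer, also $\lambda_k\le(2epk)^4$.*

*Proof.* By Lemma 2, $\Omega_{N+N',k}\ge\Omega_{N,k}\Omega_{N',k}$. Fekete's lemma gives the limit, and shows that it equals $\sup_N\Omega_{N,k}^{1/N}$.

Take possible factors of sizes $k$ and $k+1$ in the bipartite case, or $k+1$ and $k+3$ in the complete case. They are too small to be direct sums. Their concatenations are therefore all distinct, and $\lambda_k>1$.

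For the upper bound let $t_s=|S_s\setminus S_{s+1}|$, discarding columns $s,s+1$ on $\mathcal K_N$. By Lemma 1, the sum of the elements of $S_{s+1}$ exceeds that of $S_s$ by at least $t_s^2$; the discarded columns contribute a nonnegative amount. Hence $\sum t_s^2\le KN$, and so $\sum t_s\le N\sqrt K$.

The first row is $\{1,\dots,K\}$, and the discarded entries are fixed by symmetry and the unit diagonal. So $A$ is determined by the at most $2N\sqrt K$ positions where consecutive rows differ. By Lemma 4 these lie among $2KN$ prescribed positions. The bound $\sum_{i\le q}\binom Qi\le(eQ/q)^q$ gives $\Omega_{N,k}\le(e\sqrt K)^{2N\sqrt K}$.

For even $p$, (S) and Proposition 4.1 show that a possible factor is determined by the signs of the polynomials $(r_i-b_j)^p+u_i+v_j$ with $|i-j|<k$. Warren's theorem [7] states that $m\ge\ell$ polynomials of degree at most $p$ in $\ell$ variables take at most $(4epm/\ell)^\ell$ sign patterns without zeros. Apply it with $\ell=4N$ and $m=2kN$.

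Inequality (5) is proved in Appendix B. ∎

Propositions 4.2 and 4.4, with the asymptotics of the two sequences given in [1], show that $\lambda_2=\mathfrak p=1.3247\ldots$ on both graphs. By (4), the bipartite constant $\lambda_3=1.479\ldots$ is the largest real root of $\lambda^7-\lambda^6-\lambda^4-\lambda^2+2\lambda-1$.

## 5. Bounds on the cost

### 5.1 Bipartite Case

Let $\mu^*$ be the optimal matching, with cost $\sum_iw_{ii}$, and put

$$\Delta_{sc}=w_{s,c+1}+w_{s+1,c}-w_{sc}-w_{s+1,c+1}>0.$$

Summation by parts in both indices gives, for every $k$-factor,

$$E[\nu]-kE[\mu^*]=\sum_{s,c=1}^{N-1}\Delta_{sc}\,\big[H(s,c)-k(s-c)_+\big].$$

The bracket is nonnegative because the line sums are $k$. With (3) we get, for every instance,

$$0\le E[\nu^*]-kE[\mu^*]\le\sum_{s,c=1}^{N-1}\Delta_{sc}\left\lfloor\frac{(k-|s-c|)_+^2}{4}\right\rfloor .$$

For $k=2$ this is the comparison with the matching and the optimal tour used in [1].

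Now fix $k$. Write $r_i-b_j=(r_i-b_i)+(b_i-b_j)$, and note that $\overline{|b_i-b_j|^p}=O(N^{-p})$ inside the band. Minkowski's inequality gives

$$\overline{E[\nu^*]}^{\,1/p}=\big(k\,\overline{E[\mu^*]}\big)^{1/p}+O(N^{1/p-1}).$$

Since $\overline{E[\mu^*]}\sim\frac{\Gamma(1+p/2)}{p+1}N^{1-p/2}$ [2], we conclude that

$$\lim_{N\to\infty}N^{p/2-1}\,\overline{E[\nu^*]}=k\,\frac{\Gamma(1+p/2)}{p+1}.$$

### 5.2 Complete Case

The scaling $N^{1-p}$, supported numerically in [1] for $k=2$, holds for every $k$. Let $e_N$ be the mean optimal cost of $N$ points whose spacings are independent unit exponentials. Uniform spacings are $N+1$ such variables divided by their sum, and they are independent of that sum. Hence

$$\overline{E[\nu^*]}=e_N\,\frac{\Gamma(N+1)}{\Gamma(N+1+p)}.$$

Optimizing two consecutive groups separately gives $e_{N+N'}\le e_N+e_{N'}$. Bounding each edge below by the nearest-neighbour distance of an endpoint gives $e_N\ge kN\,2^{-p-1}\Gamma(p+1)$. So $N^{p-1}\overline{E[\nu^*]}$ converges to a finite positive limit.

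## 6. Conclusions

Shoelaces are the case $k=2$ of a general rule: an optimal $k$-factor on the line lies in a band whose exact width is that of the smallest $k$-regular graph. The plastic constant is the first nontrivial term of a sequence of growth constants that tends to infinity.

We have not determined the order of growth of $\lambda_k$, and our two bounds are far apart. Nor have we listed the indecomposable solutions for $k\ge4$.

## Appendix A. The blocks for k = 3

The corresponding list of Bruhat-minimal matrices is due to Brualdi and Hwang [3]. We derive the candidates from Sect. 4, and then show that each one occurs. Rows are written as words. Besides the band $|i-j|\le2$, we use two consequences of Lemma 1:

- (a) if a row contains $j'$ but not $j<j'$, every later row containing $j$ contains $j'$;
- (b) after any number of rows, the column totals are non-increasing from left to right.

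It suffices to find the first block. Row 1 is $123$, and column 1 occupies rows 1–3. By (b), row 2 is $124$ or $123$.

*Row 2 is $124$.* By (a), columns 3 and 4 agree from row 3 on, so row 3 is $134$ or $125$. Rule (a) and the band then force the blocks

$$F=(123,124,134,234),\qquad V=(123,124,125,345,345).$$

*Row 2 is $123$.* By (b), row 3 is $123$, $145$ or $124$. The first choice gives the all-ones block $J$. The second forces $V^T=(123,123,145,245,345)$.

The third choice gives the case $s=3$ of the following state: after $s$ rows the columns before $s$ are complete, columns $s$ and $s+1$ hold two ones and one, and the rest are empty. Row $s+1$ must contain $s$, since otherwise (a) would put four ones in a later row. By (b) two options remain.

- The row $\{s,s+1,s+2\}$ reproduces the state with $s+1$ in place of $s$.
- The row $\{s,s+2,s+3\}$ forces, by (a), two rows $\{s+1,s+2,s+3\}$, which close the block. For $s=3$ this option violates (a), because row 3 is $124$.

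We thus get one block $U_n$ of each order $n=s+3\ge7$.

The blocks $J$ and $F$ are the only candidates of their size, so they are possible. One of $V,V^T$ is possible, and exchanging the colours gives the other.

For $U_n$ take $p=2$ and equally spaced points, with weights proportional to $(i-j)^2$. The cost of a block minus twice its order is $6$ for $J$, $12$ for $F$, $16$ for $V$ and $V^T$, and $14$ for every $U_n$. Any direct sum of two or more blocks with total order $n\ge7$ has excess at least 18. So $U_n$ is the unique optimum, and by Lemma 3 it is possible for all $p>1$.

By Lemma 2, the generating function is $\big(1-z^3-z^4-2z^5-z^7/(1-z)\big)^{-1}$, which is (4). ∎

## Appendix B. Divergence of the growth constant

We first construct many linear matrices with constant row sums and slowly varying column sums, and then complete them to regular matrices. The recursion is inspired by the $n\log n$ construction for halving lines [8]. The operation of complementing and reflecting appears in [5].

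**Lemma 5.** *Let $T\ge4$ and $h=2^T$. For some $m$ with $1\le m\le h$ there are at least $(T/2)^{h/4}$ linear $m\times3h$ matrices with row sums $h$, whose column sums satisfy $d_1=d_{3h}$ and $\sum_j|d_{j+1}-d_j|\le2h$.*

*Proof.* We define families $\mathcal F_t$ of $2^t$-subsets of $\{1,\dots,3\cdot2^t\}$, starting from $\mathcal F_0=\emptyset$. For $t\ge1$ put $n=3\cdot2^{t-1}$ and $\kappa=2^t$. For $S\in\mathcal F_{t-1}$ let

$$\bar S=\{n+1-j:\ 1\le j\le n,\ j\notin S\}.$$

The family $\mathcal F_t$ consists of the sets $\bar S$, their translates $\bar S+n$, and the $\kappa-1$ *windows* $\{a+1,\dots,a+\kappa\}$ with $n-\kappa<a<n$. These sets are all distinct.

*Realization by lines.* We claim that there are $3\cdot2^t$ lines, numbered by increasing slope, such that each member of $\mathcal F_t$ is the set of lines lying strictly above all the others at some abscissa. For $t=0$ any three lines with distinct slopes will do.

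Negating and renumbering the lines for $t-1$ realizes all the sets $\bar S$. After adding a common linear function and scaling, these lines are $\alpha_jx-\eta_j$ with $0<\alpha_1<\dots<\alpha_n<1$. Put

$$L_j(x)=(\alpha_j-2)(x+1)-\varepsilon\eta_j,\qquad L_{n+j}(x)=(\alpha_j+1)(x-1)-\varepsilon\eta_j .$$

For small $\varepsilon$, at $x=-1+\varepsilon x'$ the first group lies above the second and is ordered as the old lines were at $x'$. At $x=1+\varepsilon x'$ the same holds with the groups exchanged. This realizes $\bar S$ and $\bar S+n$.

For $\varepsilon=0$ and $-1<x<1$, the heights increase with the index in the first group and decrease in the second. For $n-\kappa<a\le n$, the line $L_{a+\kappa}$ overtakes $L_a$ at some $\xi_a\in(-1,1)$. If $a<n$, then at this point

$$L_{a+1}>L_a=L_{a+\kappa}>L_{a+\kappa+1},$$

so $\xi_a<\xi_{a+1}$. On $(\xi_a,\xi_{a+1})$ the highest $\kappa$ lines form the window $\{a+1,\dots,a+\kappa\}$. This persists for small $\varepsilon$, and the claim follows.

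Consequently any subfamily of $\mathcal F_T$, ordered by abscissa, gives the rows of a linear matrix. Take the lines as $b_jx-v_j$, the abscissae as $r_i$, and separating heights as $u_i$.

*Choice of subfamilies.* Let $q_t=\lfloor2^t/T\rfloor$. The only *selection* of level 0 is the empty family. A selection of level $t$ consists of the sets $\bar S$ from one selection of level $t-1$, the sets $\bar S+n$ from a second, independently chosen one, and any $q_t$ windows. Its size is $m_t=2m_{t-1}+q_t$, so

$$m:=m_T=\sum_{t=1}^T2^{T-t}q_t .$$

Every term is at most $h/T$. The terms with $t\ge T/2$ are at least $h/(2T)$, since $2^t\ge T$. Thus $h/4\le m\le h$. As $\binom{2^t-1}{q_t}\ge(T/2)^{q_t}$, there are at least $(T/2)^m$ selections of level $T$.

On each half of the columns, the inherited sets have column sums equal to $m_{t-1}$ minus the reflected column sums of level $t-1$. No window contains the first or the last column. By induction, the first and last column sums therefore have a common value that depends only on $t$. In particular the inherited sets create no jump between the two halves.

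Each window adds at most 2 to the total variation of the column sums. By induction that variation is at most $2m_t$. ∎

**Lemma 6.** *Let $M$ be linear with $n$ columns, and let $0\le a_1\le\dots\le a_s\le n$. Let $\Pi$ be the $s\times n$ matrix whose $i$-th row has ones exactly in its first $a_i$ places. For any line sums realized by some $s\times Q$ $(0,1)$-matrix, there is a $(0,1)$-matrix $G$ with those sums such that $\left(\begin{smallmatrix}G&\Pi\\0&M\end{smallmatrix}\right)$ is linear.*

*Proof.* Let $r_i,b_j,u_i,v_j$ represent $M$, and fix $b_0<b_1$. For large $W$, the numbers

$$\theta_j=-\frac{W-v_j}{b_j-b_0}$$

satisfy $\theta_1<\dots<\theta_n<r_1$, and $r_ib_0-u_i-W<0$ for all $i$. Put $\theta_0=-\infty$ and $\theta_{n+1}=r_1$.

Choose increasing $\rho_i\in(\theta_{a_i},\theta_{a_i+1})$ and increasing $y_1,\dots,y_Q$. For a generic choice, $\sum G_{iq}\rho_iy_q$ has a unique maximizer $G$ with the given line sums. By (S), $G$ is the sign pattern of $\rho_iy_q-u'_i-v'_q$ for suitable $u',v'$.

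Give the new rows and columns the parameters

$$(r,u)=(\rho_i,\ \rho_ib_0-W+\varepsilon u_i'),\qquad(b,v)=(b_0+\varepsilon y_q,\ W+\varepsilon v'_q).$$

On the three new blocks, $rb-u-v$ equals respectively

$$\varepsilon(\rho_iy_q-u'_i-v'_q),\qquad(\rho_i-\theta_j)(b_j-b_0)+O(\varepsilon),\qquad r_ib_0-u_i-W+O(\varepsilon).$$

For small $\varepsilon>0$ these have the signs of $G$, $\Pi$ and $0$. ∎

*Proof of (5).* Let $k\ge80$, and let $h=2^T$ be the largest power of two with $5h\le k$. Then $T\ge4$ and $h>k/10$.

Take a matrix from Lemma 5. Append $2h$ all-ones columns on the left and $k-3h$ on the right. This preserves linearity, since a new column can be given a very negative $v_j$. The matrix now has $n=k+2h$ columns and row sums $k$. Its column sums begin and end with $m$, and have total variation at most $4h$. They jump only between columns $a$ and $a+1$ with $2h\le a\le k$.

For $a$ in this range, both the *prefix* $\{1,\dots,a\}$ and the *suffix* $\{a+1,\dots,n\}$ have length at most $k$. We collect additional rows in three steps.

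1. Take one prefix for each unit of upward jump, and one suffix for each unit of downward jump. With these, all column sums equal some $D\le3h$.
2. Take $k-D\ge2$ complementary prefix–suffix pairs, which raises the column sums to $k$. Two of the cut positions can be given any sum in $[4h,2k]$, so we can make the total length of all prefixes divisible by $k$. The total number of ones is $kn$, of which $km$ are in the original rows. Hence the total length of the suffixes is also divisible by $k$.
3. Take $k$ empty prefixes and $k$ empty suffixes.

There are now $2k-m$ prefixes and $2k-m$ suffixes. Order the prefixes by their lengths $a_i$. The number $Q=\sum_i(k-a_i)/k$ is an integer, and $Q\ge k$. Filling $Q$ columns cyclically gives a $(0,1)$-matrix with row sums $k-a_i$ and column sums $k$. So Lemma 6 attaches the prefixes on top, together with $Q$ new columns on the left.

Linearity is invariant under rotation by $180^\circ$. The same lemma therefore attaches the suffixes at the bottom, with new columns on the right.

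The result is a linear $k$-regular matrix of order $4k-m$. The original matrix can be read off from rows $2k-m+1,\dots,2k$, by skipping the leading zero columns and the next $2h$ columns. We have thus produced at least

$$\Big(\tfrac12\log_2\tfrac{k}{10}\Big)^{k/40}\tag{6}$$

distinct linear $k$-regular matrices of one order, at most $4k$. By Lemma 3 they are possible for every $p>1$. In the bipartite case this gives $\lambda_k\ge\big(\tfrac12\log_2\tfrac k{10}\big)^{1/160}$.

For the complete graph let $k\ge800$, $l=\lfloor k/10\rfloor$ and $n=k+1-l\ge9l$. Take the matrices counted in (6) for degree $l$. Bring them to order $n$ by a direct sum with one fixed linear $l$-regular matrix. They remain linear by Lemma 2 with $p=2$. The second part of Lemma 3 now gives

$$\Omega^{\rm C}_{2n,k}\ge\Big(\tfrac12\log_2\tfrac l{10}\Big)^{l/40}.$$

Since $2n\le22\,l$, inequality (5) follows on the complete graph as well. ∎
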